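# Plane waves in quadratically nonlinear slab waveguides with smooth gratings: an infinite series of gain bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the modulational instability of periodic plane waves in slab waveguides with a purely quadratic nonlinearity and quasi-phase-matching gratings. Floquet calculations for square gratings have indicated that some high-frequency gain always survives. We prove that it also survives for broad classes of smooth gratings. If the nonlinear grating is not real analytic, even if it is infinitely differentiable, every plane wave whose second harmonic has no zero possesses infinitely many gain bands. For sinusoidal gratings, and for finite Fourier series whose nonreal zeros are simple, the same is true of every plane wave of varying intensity. In these last cases the bands are forced by singularities of the plane wave at complex propagation distances. No restriction is placed on the intensity, the mismatch or the grating period.

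## I. INTRODUCTION

Cascaded processes in $\chi^{(2)}$ materials provide a strong nonlinear response and support a variety of solitons [1]. The same interaction breaks up broad beams through modulational instability (MI) [2–4], and so destroys the background on which a dark soliton would propagate. Quasi-phase-matching (QPM) gratings [5] offer some control over this instability, because they induce a cubic nonlinearity in the averaged fields [6].

Corney and Bang [7,8] showed that the induced nonlinearity can remove the low-frequency gain. However, their numerical Floquet analysis of square gratings always found narrow bands at high frequency. They later described these overtone bands with an approximate theory for short grating periods [9]. In that theory each overtone is driven by one Fourier coefficient of the grating, so a grating with finitely many harmonics has finitely many overtones. This suggests that the residual gain might be eliminated by smoothing the grating.

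Related questions have been studied for linear periodic equations. A Hill equation with finitely many instability intervals has an analytic potential [10,11], and weighted Fourier norms relate smoothness to interval lengths for Hill and $2\times2$ Dirac operators [12,13]. For analytic potentials, the intervals can be estimated by continuation into the complex plane [14,15]. Matrix Dirac operators with equal speeds are treated in Ref. [16]. The MI problem differs in three respects. It has two unequal diffraction coefficients, only a half-line of the spectral parameter is physical, and its coefficients contain an unknown solution of a nonlinear equation.

In this paper we prove that infinitely many gain bands persist for smooth gratings at the two extremes of regularity: those that are not analytic, and those with finitely many harmonics. Section II introduces the system and states the results. Section III shows that the absence of high-frequency gain makes a Floquet projection analytic in the frequency. We use this property for nonanalytic gratings in Sec. IV and for analytic gratings in Sec. V. Particular gratings are discussed in Sec. VI.

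## II. SYSTEM

### A. Plane waves and their gain

After removal of linear phase factors, the model of Ref. [8] for the fundamental and second harmonic (SH) is

$$
\begin{aligned}
i\partial_zE_1+\tfrac12\partial_x^2E_1+\chi E_1^*E_2&=0,\\
i\partial_zE_2+\tfrac14\partial_x^2E_2+\Delta E_2+\chi E_1^2&=0 .
\end{aligned}\tag{1}
$$

Here $\chi(z)$ is the nonlinear grating, and $\Delta(z)=\beta+2(\alpha_2-\alpha_1)$ combines the mismatch with the linear gratings. Both are real, bounded and of period $L=2\pi/\kappa$. The period need not be minimal, so subharmonic solutions are included.

By a *plane wave* we mean a solution $E_1=w(z)e^{i\mu z}$, $E_2=v(z)e^{2i\mu z}$, with $\mu$ real and $w,v$ of period $L$. Tilted waves reduce to this form by a Galilean transformation. Thus

$$
w'=-i\mu w+i\chi\tilde wv,\qquad v'=i(\Delta-2\mu)v+i\chi w^2, \tag{2}
$$

where $\tilde f(z)=f(z^*)^*$. The total intensity $N=w\tilde w+v\tilde v$ is constant.

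We add $\delta_1e^{i\nu x}+\delta_3^*e^{-i\nu x}$ to $w$ and $\sqrt2(\delta_2e^{i\nu x}+\delta_4^*e^{-i\nu x})$ to $v$. With $k=\nu^2/2$ and $U=(\delta_1,\dots,\delta_4)^T$, the linearized equation is

$$
iU'=(k\Lambda+V)U,\tag{3}
$$

where $\Lambda={\rm diag}(D,-D)$, $D={\rm diag}(1,\tfrac12)$ and

$$
V=\begin{pmatrix}
\mu&-\sqrt2\chi\tilde w&-\chi v&0\\
-\sqrt2\chi w&2\mu-\Delta&0&0\\
\chi\tilde v&0&-\mu&\sqrt2\chi w\\
0&0&\sqrt2\chi\tilde w&\Delta-2\mu
\end{pmatrix}.
$$

The gain is $g(k)=L^{-1}\max\ln|\lambda|$, taken over the Floquet multipliers $\lambda$. A *gain band* is a maximal interval of positive $k$ on which $g>0$.

With $J={\rm diag}(1,1,-1,-1)$, the matrix $JV$ is Hermitian for real $z$. For real $k$ the multipliers are therefore symmetric under $\lambda\to1/\lambda^*$. As $k\to\infty$, the Riemann–Lebesgue lemma shows that the transfer matrix over a period approaches that of the diagonal part of Eq. (3). Where the four diagonal entries of that limit are well separated, the symmetry keeps the multipliers on the unit circle. Hence there are arbitrarily large $k$ without gain, and a plane wave has infinitely many bands unless

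$$
g(k)=0\quad\text{for all }k>k_0,\text{ for some }k_0>0.\tag{S}
$$

### B. Results

**Theorem 1.** *Let $\Delta=\Delta_0+\Delta_1\chi$, where $\Delta_0$ and $\Delta_1$ are real-analytic periodic functions. If $\chi$ is not almost everywhere equal to a real-analytic function, then every plane wave whose SH has no real zero has infinitely many gain bands.*

The condition on $\Delta$ allows no linear grating, an analytic one, or one with the same profile as $\chi$, as in Ref. [8]. The grating need have no jump in any derivative.

**Theorem 2.** *Let $\chi\not\equiv0$ and $\Delta$ be holomorphic in a strip $|{\rm Im}\,z|<h_0\le\infty$, and let the nonreal zeros of $\chi$ there be simple. If $(w,v)$ does not extend holomorphically to the whole strip, then the plane wave has infinitely many gain bands.*

**Theorem 3.** *Let $\chi\not\equiv0$ and $\Delta$ be finite Fourier series, with the degree of $\Delta$ at most that of $\chi$, and let the nonreal zeros of $\chi$ be simple. Then every plane wave with nonconstant $|w|$ has infinitely many gain bands. Unless $\Delta$ is a constant multiple of $\chi$, this includes every plane wave with $w\not\equiv0$.*

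In the proofs we assume (S), and $C$ denotes constants that may change from line to line.

## III. FLOQUET THEORY AT COMPLEX FREQUENCY

### A. The Floquet projection

For complex $k$ and real $z$, Eq. (3) gives

$$
(U^\dagger JU)'=2({\rm Im}\,k)\,U^\dagger J\Lambda U,\tag{4}
$$

and $J\Lambda$ is positive definite. For nonreal $k$, therefore, no multiplier lies on the unit circle. As in Krein's theory [17], we call a multiplier positive or negative according to the sign of $({\rm Im}\,k)\ln|\lambda|$.

Integrating Eq. (4) from the end of the axis at which a solution decays shows that $U^\dagger JU>0$ on the solution space belonging to the positive multipliers, and $U^\dagger JU<0$ on the other. Each space is thus two-dimensional. Let $Q(k,z)$ be the projection onto the first along the second. It is periodic in $z$ and obeys

$$
iQ'=[k\Lambda+V,Q].\tag{5}
$$

We write $\Sigma$ for a truncated sector $|\arg k|\le\pi/4$, $|k|\ge k_1$, with $k_1$ large.

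**Lemma 1.** *Under (S), $Q$ extends holomorphically in $k$ across $(k_0,\infty)$, and $\|Q\|\le Ce^{C|k|}$ in $\Sigma$.*

*Proof.* Near a real $k_*>k_0$, write the multipliers as $e^{-i\theta_jL}$, where the $\theta_j$ are Puiseux series in $k-k_*$. By (S), all branches are real for real $k$ on both sides of $k_*$. This excludes fractional powers, so each $\theta_j$ is holomorphic.

Since $\theta_j$ is nonreal for nonreal $k$, we have $\theta_j'(k_*)\ne0$. The positive multipliers are then those with $\theta_j'(k_*)>0$, both above and below the axis. The two groups are disjoint in a punctured disk about $k_*$, so $Q$ is holomorphic there.

For any fixed vector $U$ and nonreal $k$, put $U_+=QU$ and $U_-=U-U_+$. Then

$$
{\rm Re}\;U^\dagger J(2Q-1)U=U_+^\dagger JU_+-U_-^\dagger JU_-\ge0 .
$$

An isolated singularity of a function with nonnegative real part is removable, so $Q$ is regular at $k_*$. A function with nonnegative real part in ${\rm Re}\,k>k_0$ is also $O(|k|)$ in $\Sigma$. This bounds $Q(k,0)$, and Eq. (5) gives the bound at other $z$. ∎

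We shall use the Phragmén–Lindelöf principle in the following form: a holomorphic function of at most exponential growth in $\Sigma$ is bounded by its supremum on the boundary of $\Sigma$.

### B. Riccati estimates

Split $U$ into its upper and lower pairs, and $V$ into $2\times2$ blocks $V_{\pm\pm}$. For real $z$ and nonreal $k$, the kernel of $Q$ is a graph $(Zu,u)$ and its range is a graph $(u,Wu)$. The signs of $U^\dagger JU$ give $\|Z\|,\|W\|<1$. We have

$$
Q=\begin{pmatrix}1\\W\end{pmatrix}(1-ZW)^{-1}\begin{pmatrix}1&-Z\end{pmatrix},\tag{6}
$$

$$
iZ'=k(DZ+ZD)+V_{+-}+V_{++}Z-ZV_{--}-ZV_{-+}Z .\tag{7}
$$

The equation for $W$ follows by exchanging $+$ and $-$ and reversing the sign of $k$.

Consider a line $z=z_1+\sigma e^{i\psi}$, $\sigma\ge0$, on which $\|V\|\le M$. It may be complex if $V$ is holomorphic. Suppose that $\eta=-{\rm Im}(ke^{i\psi})>0$. The first term on the right of Eq. (7) then contracts at rate at least $\eta$. For solutions $Z,Z^\sharp$ of norm at most one, variation of constants gives

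$$
\|Z(\sigma)\|\le e^{-\eta\sigma}\|Z(0)\|+4M/\eta,\tag{8}
$$

$$
\|Z-Z^\sharp\|(\sigma)\le e^{-(\eta-4M)\sigma}\|Z-Z^\sharp\|(0).\tag{9}
$$

The same estimates hold for $W$, with $\eta=+{\rm Im}(ke^{i\psi})$.

On the real axis we also use the norms

$$
\|f\|_{\epsilon,n}=\sum_j\omega_j|f_j|,\qquad f=\sum_jf_je^{-ij\kappa z},\qquad \omega_j=e^{\epsilon\min(|j|,n)},
$$

with $0\le\epsilon\le1$. They are submultiplicative and translation invariant. The use of truncated weights follows the approach of Refs. [12,13].

Suppose that $\|V\|\le M$ in one of these norms, or in the supremum norm. The inverse of $Z\mapsto iZ'-k(DZ+ZD)$ on periodic functions has norm at most $1/|{\rm Im}\,k|$. For $|{\rm Im}\,k|\ge8M$, Eq. (7) therefore has a small periodic solution by contraction, and Eq. (9) identifies it with $Z$. Arguing likewise for $W$, we obtain

$$
\|Z\|,\|W\|\le \frac{4M}{|{\rm Im}\,k|},\qquad \|Z_{12}\|,\|Z_{21}\|\le \frac{CM^2}{|{\rm Im}\,k|^2}.\tag{10}
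$$

The second bound holds because $V_{+-}$ has no off-diagonal entries.

## IV. NONANALYTIC GRATINGS

We now prove Theorem 1, by showing that (S) forces $\chi$ to be analytic when $v$ has no real zero.

### A. The resonance condition

Put $P=\chi v$. The $(1,3)$ entry of Eq. (5) reads

$$
iQ_{13}'=2(k+\mu)Q_{13}+P+r,
$$

$$
r=P(Q_{11}-Q_{33}-1)-\sqrt2\chi\tilde w\,(Q_{23}+Q_{14}).
$$

By Lemma 1, $Q$ is regular at $k=j\kappa/2-\mu$ for all large positive $j$. At this value $Q_{13}$ drops out of the $j$th Fourier component, which leaves

$$
P_j=-r_j(k)\big|_{k=j\kappa/2-\mu}.\tag{11}
$$

Suppose that $\|V\|\le M$ in one of the norms above. On the straight edges of $\Sigma$, Eqs. (6) and (10) give $\|r\|\le C/|k|^2$.

Throughout $\Sigma$ we also have $\|Q\|\le Ce^{C|k|}$. For the supremum norm this is Lemma 1. For a weighted norm, Eq. (5) gives $\|Q'\|\le2(|k|+M)\|Q\|$, so the harmonics with $|j|>4(|k|+M)/\kappa$ carry at most half of $\|Q\|$. The remaining harmonics are bounded by Lemma 1. (The norm is finite because $Q$ is Lipschitz in $z$ and the weights are bounded.)

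We apply the Phragmén–Lindelöf principle to $k^2\omega_jr_j(k)$ and use Eq. (11) to obtain

$$
\omega_j|P_j|\le C/j^2\qquad(j\ge j_0).\tag{12}
$$

Here $C$ and $j_0$ depend on $M$ but not on $\epsilon$ or $n$. For the supremum norm, Eq. (12) holds with $\omega_j=1$.

### B. Analyticity of the grating

Equation (12) controls only the positive harmonics of $\chi v$. The negative harmonics of $\chi$ will follow from the fact that $\chi$ is real.

We begin with the supremum norm. By Eq. (2), $1/v$ is Lipschitz, so Jackson's theorem gives a trigonometric polynomial $u$ of degree at most $K$ with $|1/v-u|\le C/K$. Write $\chi=uP+(1/v-u)P$. The harmonics $j>2K$ of $uP$ involve only the $P_l$ with $l>K$. Hence

$$
\Big(\sum_{j>2K}|\chi_j|^2\Big)^{1/2}\le C/K .
$$

Since $\chi_{-j}=\chi_j^*$, the Cauchy–Schwarz inequality on dyadic blocks gives $\sum|\chi_j|<\infty$.

Now fix $n$, and let $\mathcal N(\epsilon)$ be the largest of the weighted norms of $\chi$, $w$, $v$ and $1/v$. It is finite and continuous in $\epsilon$, and $\mathcal N_0=\mathcal N(0)$ does not depend on $n$. We keep $\epsilon$ small enough that the norms of $\Delta_0$ and $\Delta_1$ are bounded uniformly in $n$.

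Suppose that $\mathcal N(\epsilon)\le\mathcal N_0+1$. Then $V$ is bounded in the weighted norm, and by Eq. (2) so are $w'$, $v'$ and $(1/v)'$. The harmonics $|j|>K$ of $w$, $v$ and $1/v$ therefore have norm at most $C/K$. By Eq. (12), so do the harmonics $j>K$ of $P$.

In the product $\chi=P\cdot(1/v)$, a harmonic $j>2K$ requires an index above $K$ in at least one factor. Using reality once more, we find that the harmonics $|j|>2K$ of $\chi$ have norm at most $C/K$. Thus, for $K\ge j_0$,

$$
\mathcal N(\epsilon)\le e^{2K\epsilon}\mathcal N_0+C/K .
$$

Choose first $K$ and then $\epsilon_0>0$, both independent of $n$, so that the right side is at most $\mathcal N_0+\frac12$ for $\epsilon\le\epsilon_0$. By continuity, $\mathcal N(\epsilon)$ cannot reach $\mathcal N_0+1$ on $[0,\epsilon_0]$. Letting $n\to\infty$ gives $\sum|\chi_j|e^{\epsilon_0|j|}<\infty$, so $\chi$ is analytic. This proves Theorem 1.

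## V. ANALYTIC GRATINGS

To prove Theorem 2 we magnify the neighborhood of a complex singularity of the plane wave, as in asymptotics beyond all orders [18]. We show that (S) makes a certain series in the magnified problem converge, and then that this series diverges.

### A. Singularities of the plane wave

Let $|{\rm Im}\,z|<h$ be the widest strip in which $(w,\tilde w,v,\tilde v)$ is holomorphic. By hypothesis $0<h<h_0$. Also $w\not\equiv0$, since otherwise Eq. (2) is linear. By periodicity and reflection, there is a singular point $z_0$ with ${\rm Im}\,z_0=h$.

Define $I=w\tilde w$, $F=\tilde w^2v=X+iY$ and $\tilde F=w^2\tilde v=X-iY$. Then

$$
I'=-2\chi Y,\qquad X'=-\Delta Y,\qquad Y'=\Delta X+\chi I(3I-2N),\tag{13}
$$

$$
X^2+Y^2=I^2(N-I).\tag{14}
$$

These variables are unchanged by the gauge symmetry that multiplies $(w,\tilde w,v,\tilde v)$ by $(\gamma,\gamma^{-1},\gamma^2,\gamma^{-2})$.

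The triple $(I,X,Y)$ is itself singular at $z_0$. Suppose that it were regular. We could then solve Eq. (2) and its conjugate near $z_0$, with data

- $(I,1,F,\tilde F/I^2)$ if $I(z_0)\ne0$;
- $(0,1,F,N/F)$ if $I(z_0)=0$ and $F(z_0)\ne0$;
- $(1,0,N/\tilde F,\tilde F)$ if $I(z_0)=0$ and $\tilde F(z_0)\ne0$.

The remaining case would give $I\equiv0$. This local solution has the same $(I,X,Y)$ as the plane wave. Comparing the two at a point where $I\ne0$ shows that they differ by a constant gauge factor, so the plane wave would be regular at $z_0$.

Let $m=\max(|I|^{1/2},|X|^{1/3},|Y|^{1/3})$.

**Lemma 2.** *Let a solution of Eqs. (13) and (14) be holomorphic in a disk of center $z_1$ and radius $\rho$. Suppose that $\chi(z_1)\ne0$, and that $|\chi-\chi(z_1)|\le|\chi(z_1)|/2$ and $|\Delta|\le\Delta_*$ in the disk. Then, with an absolute constant $C$,*

$$
m(z_1)\le C\Big(\sqrt N+\frac{\rho^{-1}+\Delta_*}{|\chi(z_1)|}\Big).
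$$

*Proof.* We use Zalcman's rescaling [19]. Suppose that the ratio of $m(z_1)$ to the bracket tends to infinity along a sequence of examples. Let $z_*$ maximize $(\rho/2-|z-z_1|)\,m(z)$, and put $m_*=m(z_*)\ge m(z_1)$. Set $z=z_*+t/(\chi(z_*)m_*)$, and divide $I,X,Y$ by $m_*^2,m_*^3,m_*^3$.

The rescaled $m$ equals $1$ at $t=0$ and is at most $2$ on disks whose radii tend to infinity. The rescaled $N$ and $\Delta$ tend to zero, and the rescaled $\chi$ tends to $1$ by Cauchy's estimate. A subsequence therefore converges to a bounded entire solution of

$$
I'=-2Y,\qquad Y'=3I^2,\qquad X^2+Y^2=-I^3 .
$$

By Liouville's theorem this solution is constant, and hence zero. This contradicts $m=1$ at $t=0$. ∎

Put $\zeta=z-z_0$ and $\chi=\chi_0\zeta^{p-1}[1+O(\zeta)]$ with $\chi_0\ne0$. By hypothesis $p=1$ or $2$. Let $\mathcal C$ be the triangle

$$
-15\pi/16\le\arg\zeta\le-\pi/16,\qquad {\rm Im}\,z\ge0,
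$$

without its vertex.

**Lemma 3.** *In a suitable gauge, $\zeta\chi\,(w,\tilde w,v,\tilde v)\to ip\,(1,1,1,-1)$ as $\zeta\to0$ in $\mathcal C$.*

*Proof.* Lemma 2, with $\rho$ a small multiple of $|\zeta|$, gives $m=O(|\zeta|^{-p})$ in every closed cone below $z_0$. Integrating $X'=-\Delta Y$ improves this for $X$ to $X=O(|\zeta|^{1-3p})$.

Set $\zeta=\varepsilon t$, and multiply $I$ by $(\chi_0\varepsilon^p)^2$ and $X,Y$ by $(\chi_0\varepsilon^p)^3$. Every sequence $\varepsilon\to0$ has a subsequence along which these functions converge in ${\rm Im}\,t<0$. The limit has $X=0$ and, with $T=t^p/p$,

$$
I_T=-2Y,\qquad Y_T=3I^2,\qquad Y^2=-I^3 .
$$

It is therefore either zero or of the form $I=-(T-T_1)^{-2}$, $Y=-(T-T_1)^{-3}$.

If it were zero, or if $T_1\ne0$, the limit would be regular on the closed segment from $t=-i$ to $t=0$. The rescaled equations converge uniformly near that segment. Continuous dependence would then make $(I,X,Y)$ regular at $z_0$, which is false. Hence, with $\tau=\chi_0\zeta^p/p$,

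$$
\tau^2I\to-1,\qquad\tau^3Y\to-1,\qquad\tau^3X\to0 .
$$

Finally, $[\ln(w/\tilde w)]'=-2i\mu+2i\chi X/I$ is bounded near the vertex. So $w/\tilde w$ has a nonzero limit, and a choice of gauge gives $\tau w\to i$ and $\tau\tilde w\to i$. Then $v=F/\tilde w^2$ and $\tilde v=\tilde F/w^2$ give $\tau v\to i$ and $\tau\tilde v\to-i$. ∎

A change of gauge only conjugates $V$ and $Q$ by a constant diagonal matrix. Thus $\|V\|\le C/|\zeta|$ in $\mathcal C$, and in the gauge of Lemma 3,

$$
\zeta V\to V_0=-ip\begin{pmatrix}0&\sqrt2&1&0\\ \sqrt2&0&0&0\\1&0&0&-\sqrt2\\0&0&-\sqrt2&0\end{pmatrix}.\tag{15}
$$

### B. The Floquet projection near a singularity

Continue $Q$ into the strip by Eq. (5). For each $z$ it remains holomorphic in $k$, with at most exponential growth in $\Sigma$. Let $Q_0={\rm diag}(1,1,0,0)$.

First take $\pi/4\le|\arg k|\le3\pi/4$. Any $z\in\mathcal C$ can be reached from the real axis along two segments, with directions $\psi=\pi/8$ and $\psi=7\pi/8$. Both lie in $\mathcal C$, and on both $\|V\|\le C/|\zeta|$, where $\zeta$ refers to the endpoint.

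On one segment ${\rm Im}(ke^{i\psi})\le-|k|\sin(\pi/8)$, and on the other ${\rm Im}(ke^{i\psi})\ge|k|\sin(\pi/8)$. Starting from Eq. (10), we propagate $Z$ along the first and $W$ along the second. Equations (8) and (6) give

$$
\|Q-Q_0\|\le C/|k\zeta|\qquad\text{for }|k\zeta|\ge C_1,\tag{16}
$$

where $C_1$ is a large constant.

Choose $k_1\ge C_1/h$. For $|k|\ge k_1$ and $|k\zeta|<C_1$, integrate Eq. (5) radially inward from the point of $\mathcal C$ at distance $C_1/|k|$ from $z_0$. Since $\|V\|\le C/|\zeta|$, Gronwall's inequality gives $\|Q\|\le C|k\zeta|^{-n}$ for some integer $n$. The same two bounds hold on the arc of $\Sigma$, where the bound at distances of at least $C_1/k_1$ follows from Lemma 1 and compactness.

For fixed $z$, apply the Phragmén–Lindelöf principle in $\Sigma$ to

$$
(k|\zeta|)^{n+1}(1+k|\zeta|)^{-n}(Q-Q_0).
$$

We conclude that

$$
\|Q-Q_0\|\le C\,\frac{(1+|k\zeta|)^n}{|k\zeta|^{n+1}}\tag{17}
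$$

for all $z\in\mathcal C$, $|k|\ge k_1$ and $|\arg k|\le3\pi/4$. It is assumption (S) that lets this estimate cross the positive $k$ axis.

By Eq. (17) and Montel's theorem, $Q(k/\varepsilon,z_0+\varepsilon t)$ converges along some sequence $\varepsilon\to0$. The limit is a projection, holomorphic for

$$
|\arg k|<3\pi/4,\qquad-15\pi/16<\arg t<-\pi/16 .
$$

For large $|kt|$, its kernel is the graph of a matrix $Z_*(k,t)=O(1/|kt|)$. For each $k$, as a function of $s=kt$, this matrix solves Eq. (7) with $k$ replaced by $1$ and $V$ by $V_0/s$.

That equation has at most one solution tending to zero as $s\to+i\infty$. This follows from Eq. (9), applied downward along the imaginary axis. For $9\pi/16<\arg k<3\pi/4$, the range of $s$ contains this axis, so $Z_*$ depends on $s$ alone for such $k$. By the identity theorem it depends on $s$ alone everywhere.

We have thus obtained one solution $Z_*(s)=O(1/s)$, defined for large $|s|$ in

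$$
-27\pi/16<\arg s<11\pi/16 .
$$

This sector contains both $\arg s=\pi/2$ and $\arg s=-3\pi/2$. By the same uniqueness, the values on these two rays agree. Hence $Z_*$ is single-valued, and therefore **holomorphic at $s=\infty$**.

### C. Divergence of the series

The limiting equation is invariant under transposition, so $Z_*$ is symmetric. Put $s=iy$ and

$$
Z_*=\begin{pmatrix}A&\sqrt2B\\ \sqrt2B&2G\end{pmatrix}.
$$

With primes now denoting $d/dy$, Eqs. (7) and (15) become

$$
\begin{aligned}
A'&=2A-(p/y)(1+4B-A^2),\\
B'&=\tfrac32B-(p/y)(A+2G-AB),\\
G'&=G-(p/y)(2B-B^2).
\end{aligned}
$$

Define $f_0$ by $f_0'=-(p/y)Af_0$ and $f_0(\infty)=1$, and let

$$
(f_1,f_2,f_3,f_4)=(A,\;B,\;G,\;AG-B^2)\,f_0 .
$$

All five functions are holomorphic at infinity. They satisfy the linear system

$$
\begin{aligned}
f_0'&=-(p/y)f_1,\\
f_1'&=2f_1-(p/y)(f_0+4f_2),\\
f_2'&=\tfrac32f_2-(p/y)(f_1+2f_3),\\
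f_3'&=f_3-(p/y)(2f_2+f_4),\\
f_4'&=3f_4-(p/y)f_3 .
\end{aligned}
$$

Expand $f_j=\sum_n(-1)^{n+j}c_{j,n}y^{-n}$, and write $\mathbf c_n=(c_{1,n},\dots,c_{4,n})$. Then $\mathbf c_1=(p/2,0,0,0)$. For $n\ge1$ the first equation gives $c_{0,n}=-pc_{1,n}/n$, and the others give

$$
\begin{aligned}
2c_{1,n+1}&=(n-p^2/n)\,c_{1,n}+4p\,c_{2,n},\\
\tfrac32c_{2,n+1}&=p\,c_{1,n}+n\,c_{2,n}+2p\,c_{3,n},\\
c_{3,n+1}&=2p\,c_{2,n}+n\,c_{3,n}+p\,c_{4,n},\\
3c_{4,n+1}&=p\,c_{3,n}+n\,c_{4,n}.
\end{aligned}\tag{18}
$$

For $p=1$ we find

$$
\mathbf c_2=(0,\tfrac13,0,0),\qquad \mathbf c_3=(\tfrac23,\tfrac49,\tfrac23,0).
$$

For $p=2$ we find

$$
\mathbf c_2=(-\tfrac32,\tfrac43,0,0),\qquad \mathbf c_3=(\tfrac{16}3,-\tfrac29,\tfrac{16}3,0),\qquad \mathbf c_4=\tfrac19(32,188,136,32).
$$

All coefficients in Eq. (18) are nonnegative once $n\ge p$. In both cases, therefore, $\mathbf c_n$ is nonnegative for $n\ge4$, and

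$$
c_{3,n+1}\ge n\,c_{3,n}>0 .
$$

The series for $f_3$ diverges for every $y$, although $f_3$ is holomorphic at infinity. This contradiction proves Theorem 2.

## VI. APPLICATIONS

### A. Sinusoidal gratings and finite Fourier series

We now prove Theorem 3. If (S) holds, Theorem 2 shows that the plane wave is entire. At large $|{\rm Im}\,z|$, the grating $\chi$ is dominated by one of its two extreme harmonics. It is then bounded away from zero, $\Delta/\chi$ is bounded, and Lemma 2 applies with a fixed small radius. So $I$ is bounded at large $|{\rm Im}\,z|$. Being periodic and entire, it is constant.

If $I$ is a nonzero constant, Eq. (13) gives $Y=0$, a constant $X$, and $\Delta X=\chi I(2N-3I)$. Were $X=0$, Eq. (14) would give $I=N$, and hence $\chi N^2\equiv0$. So $X\neq0$, and $\Delta$ is a constant multiple of $\chi$. This proves Theorem 3.

For the sinusoidal grating $\chi=d_0+d\cos\kappa z$ with $d\ne0$, every nonreal zero is simple. With no linear grating and any mismatch $\beta\ne0$, **every plane wave with a nonzero fundamental has infinitely many gain bands**, whatever the values of $d_0$, $d$, $\kappa$ and $N$. These bands continue beyond the finitely many overtones that the approximation of Ref. [9] gives for such a grating.

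Theorem 3 also applies to a homogeneous medium, with $L$ the period of energy exchange. Every periodically oscillating plane wave of the kind studied by Floquet methods in Ref. [3] thus has infinitely many bands.

### B. Strong conversion in an analytic grating

Take any grating allowed in Theorem 2, and a horizontal line in the upper half of its strip on which $\chi\ne0$. Under (S), Lemma 2 gives $|I|\le C(1+N)$ on this line and on its mirror image. The maximum principle and Cauchy's estimate then give $|I'|\le C(1+N)$ on the real axis, where $C$ depends only on the grating.

Any plane wave that converts energy faster than this has infinitely many bands. Since $I'=-2\chi Y$ and the natural scale of $Y$ is $N^{3/2}$, this includes all strongly converting waves of high enough intensity.

### C. A stable degenerate wave

The exclusion of analytic gratings from Theorem 1 cannot simply be dropped. Take $\Delta=\beta$, $w=0$, $v=v_0>0$ and $\mu=\beta/2$, with the grating

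$$
\chi=v_0^{-1}\,\frac{d}{dz}\ln{\rm dn}(z|\ell),\qquad 0<\ell<1 .
$$

The SH perturbations decouple and have no gain. The combination $f=\delta_1+i\delta_3$ obeys Lamé's equation,

$$
-f''+(2\ell\,{\rm sn}^2z-\ell)f=(k+\beta/2)^2f .
$$

Its only instability interval at positive spectral parameter is $1-\ell<(k+\beta/2)^2<1$ [20]. For $\beta\ge2$, this pure SH wave has no gain at any frequency. Here the singularities belong to the grating and not to the plane wave, in agreement with Theorem 2.

## VII. CONCLUSIONS

We have shown that the high-frequency MI found numerically for square QPM gratings does not depend on their sharp edges. Infinitely many gain bands remain for nonanalytic gratings, however smooth, and for sinusoidal gratings and finite Fourier series, under the conditions of Theorems 1 and 3. For analytic gratings, a singularity of the plane wave itself is enough to force them. The results concern the exact Floquet problem and use no averaging or weak-field approximation.

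The theorems do not cover every grating and plane wave. For nonanalytic gratings we have required an SH without zeros and a linear grating of the stated form. For analytic gratings we have not treated multiple nonreal zeros of $\chi$, or plane waves that are regular throughout the grating's strip. Whether a stable wave with a nonzero fundamental exists among these cases remains open. We have also not estimated the heights of the bands, so the experimental stability defined in Ref. [8] remains possible over finite distances.

## References

1. G. I. Stegeman, D. J. Hagan and L. Torner, Opt. Quantum Electron. **28**, 1691 (1996).
2. S. Trillo and P. Ferro, Opt. Lett. **20**, 438 (1995).
3. R. A. Fuerst *et al.*, Phys. Rev. Lett. **78**, 2756 (1997).
4. R. Schiek, H. Fang, R. Malendevich and G. I. Stegeman, Phys. Rev. Lett. **86**, 4528 (2001).
5. M. M. Fejer, G. A. Magel, D. H. Jundt and R. L. Byer, IEEE J. Quantum Electron. **28**, 2631 (1992).
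6. C. B. Clausen, O. Bang and Y. S. Kivshar, Phys. Rev. Lett. **78**, 4749 (1997).
7. J. F. Corney and O. Bang, "Modulational instability in periodic quadratic nonlinear materials," Phys. Rev. Lett. **87**, 133901 (2001).
8. J. F. Corney and O. Bang, "Plane waves in periodic, quadratically nonlinear slab waveguides: stability and exact Fourier structure," J. Opt. Soc. Am. B **19**, 812 (2002); arXiv:nlin/0105041.
9. J. F. Corney and O. Bang, "The complete modulational instability gain spectrum of nonlinear QPM gratings," arXiv:physics/0305116.
10. H. Hochstadt, "On the determination of a Hill's equation from its spectrum," Arch. Rational Mech. Anal. **19**, 353 (1965).
11. E. Trubowitz, "The inverse problem for periodic potentials," Commun. Pure Appl. Math. **30**, 321 (1977).
12. P. Djakov and B. Mityagin, "Instability zones of periodic 1-dimensional Schrödinger and Dirac operators," Russian Math. Surveys **61**, 663 (2006).
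13. J. Pöschel, "Hill's potentials in weighted Sobolev spaces and their spectral gaps," arXiv:0908.0491.
14. A. Grigis, "Estimations asymptotiques des intervalles d'instabilité pour l'équation de Hill," Ann. Sci. École Norm. Sup. **20**, 641 (1987).
15. T. Ramond, "Intervalles d'instabilité pour une équation de Hill à potentiel méromorphe," Bull. Soc. Math. France **121**, 403 (1993).
16. E. Korotyaev, "Spectral estimates for matrix-valued periodic Dirac operators," arXiv:math/0612285.
17. V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975).
18. M. D. Kruskal and H. Segur, "Asymptotics beyond all orders in a model of crystal growth," Stud. Appl. Math. **85**, 129 (1991).
19. L. Zalcman, "A heuristic principle in complex function theory," Amer. Math. Monthly **82**, 813 (1975).
20. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
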